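\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\RP}{\mathbf{RP}}

\title[$\SL(n,\BR)$-actions on closed $n$-manifolds]{A short proof of the classification of smooth $\SL(n,\BR)$-actions on closed $n$-manifolds}
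\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fisher and Melnick
classifying smooth actions on closed $n$-manifolds of connected groups locally
isomorphic to $\SL(n,\BR)$, $n \geq 3$. The original proof rests on the orbit
classification and the linearization theorem of Cairns and Ghys. We assume
neither. A dimension count with the trace form determines the stabilizers, and
polar coordinates for an $\SO(n)$-invariant metric then give the conjugacy to a
model.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classification of $\SL(n,\BR)$-actions}

The smallest manifolds on which $\SL(n,\BR)$ acts nontrivially are $\BS^{n-1}$
and $\RP^{n-1}$. One dimension higher, the actions come in continuous families.
Schneider \cite{schneider} described the real-analytic ones on closed surfaces
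when $n=2$, and Uchida \cite{uchida} those on $\BS^n$ when $n \geq 3$. With a
view to the Zimmer Program, Fisher and Melnick \cite{fm} found all smooth actions
on all closed $n$-manifolds for $n \geq 3$. This note gives a simpler proof of
their theorem.

Write $Q < \SL(n,\BR)$ for the stabilizer of the line $\BR e_1$, and $\theta$ for
the automorphism $g \mapsto (g^{-1})^t$.

\begin{thm}[Fisher--Melnick \cite{fm}]
\label{thm:main}
Let $n \geq 3$, and let a connected Lie group locally isomorphic to $\SL(n,\BR)$
act smoothly and nontrivially on a closed, connected $n$-manifold $M$. Then one
of the following holds.
\begin{enumerate}
\item The action is transitive, and $M$ is an equivariant finite cover of the
variety of complete flags in $\BR^3$ (with $n=3$) or of the Grassmannian
$\Gr(2,4)$ (with $n=4$).
\item The action, lifted to the universal covering group, factors through
$\SL(n,\BR)$. After composition with $\theta$ if necessary, it is smoothly
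conjugate to
\begin{itemize}
\item an action induced from a $Q$-action on one or two circles, as in
Construction~I, if it has no fixed point;
\item an action on $\BS^n$ or $\RP^n$, as in Construction~II, if it has a fixed
point.
\end{itemize}
\end{enumerate}
\end{thm}

The constructions are recalled in Section \ref{sec:constructions}. Theorems
\ref{thm:no_fixed} and \ref{thm:with_fixed} complete the statement with the
diffeomorphism types, the kernels, and the transitive actions occurring in (2).
They correspond to Theorems 4.2 and 4.3 of \cite{fm}; we use the numbering of the
arXiv version.

\subsection{Earlier work}

Two theorems of Cairns and Ghys \cite{cg} underlie the proof in \cite{fm}. One
lists the orbits of dimension at most $n$. It is reproved in \cite[Thm 2.1]{fm}
using manifolds with maximal isometry group, complexification, compact real
forms, and a case analysis of complex invariant subspaces. The other says that
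smooth $\SL(n,\BR)$-actions on $(\BR^n,0)$ are linearizable; it takes the place
of the analytic linearization theorem \cite{gs,kush} used by Uchida. When there
are fixed points, $M$ is then assembled from linear charts and a tube, with
separate gluings for $\BS^n$ and $\RP^n$.

Son \cite{son} has since classified analytic actions, and smooth actions without
fixed points, in dimensions up to $2n-3$. That work also starts from the
Cairns--Ghys list of orbits, and uses analytic linearization at fixed points.

\subsection{The present proof}

We make two simplifications. First, an irreducible subalgebra of $\fsl(n,\BR)$
embeds in the orthogonal algebra of its complement for the trace form, and so has
large codimension. This gives the stabilizers of all orbits at once, without
leaving the real numbers. Second, we do not linearize the given action or cut $M$
into pieces. If there is a fixed point, geodesic polar coordinates define an
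equivariant covering $\BS^n \to M$ from a model action. Its degree is one or two,
and these are the two cases of the theorem. What remains of linearization is one
explicit integral, which shows that the model is smooth and agrees with Uchida's.

Several ideas are borrowed. The models, and the use of the fixed set of
$\SO(n-1)$ with its $\BR^*$-action, come from \cite{uchida,fm}. The argument that
fixed points are isolated is that of \cite[Prop 2.3]{fm}. Locating a stabilizer
inside a parabolic subalgebra is the strategy of \cite{cg}, and so is the
reduction of linearization to a flow on an axis, which appears in Lemma
\ref{lem:poles}. Lemma \ref{lem:trace} is an algebraic form of the classical
bound on the dimension of an isometry group. Normal geodesics are a standard tool
for compact group actions of cohomogeneity one; see \cite{mostert}.

Beyond elementary Lie theory and calculus, we use the following textbook facts.
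\begin{itemize}
\item[(A)] A Lie algebra of real matrices on which the form $\tr(YZ)$ vanishes is
solvable. In a Lie algebra of real matrices acting irreducibly, every solvable
ideal is central \cite[Ch I, \S\S 5.4, 6.4]{bourbaki}.
\item[(B)] Up to equivalence, the nontrivial real $n$-dimensional representations
of $\SL(n,\BR)$ are the standard one, $\rho$, and $\rho^* = \rho \circ \theta$.
\item[(C)] A smooth action of a compact group preserves a Riemannian metric. The
components of the fixed set of a group of isometries are closed, totally geodesic
submanifolds, whose tangent spaces consist of the fixed vectors
\cite[Thm II.5.1]{kobayashi}.
\end{itemize}

\section{Stabilizers and fixed points}
\label{sec:stabilizers}

From now on $n \geq 3$, $G = \SL(n,\BR)$, $\fg = \fsl(n,\BR)$, and $K = \SO(n)$.
For a line $\ell \subset \BR^n$, let $E_\ell \cong \SL(n-1,\BR) \ltimes \BR^{n-1}$
be the subgroup fixing $\ell$ pointwise, and let $\fe_\ell$ be its Lie algebra.
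Put $E = E_{\BR e_1}$. The group $E_\ell$ is connected and is transitive on
$\BR^n \setminus \ell$. Hence $\ell$ is the only nonzero proper subspace
invariant under $\fe_\ell$, and $\ell^\perp$ is the only one invariant under
$\theta \fe_\ell$.

\subsection{Subalgebras of small codimension}

\begin{lemma}
\label{lem:trace}
If a proper subalgebra $\fh \subset \fsl(m,\BR)$ of codimension $d$ is
irreducible on $\BR^m$, then $m^2 - 1 \leq d(d+1)/2$.
\end{lemma}

\begin{proof}
Let $B(Y,Z) = \tr(YZ)$. The kernel $\fr$ of $B|_{\fh}$ is an ideal of $\fh$. By
(A) it is solvable, hence central. By Schur's lemma, a nonzero $Z \in \fr$ would
generate a field $\BR[Z]$ isomorphic to $\BR$ or $\BC$. As $\tr Z = 0$, its
square would be a negative scalar, contrary to $B(Z,Z) = 0$. So $\fr = 0$, and
$\fsl(m,\BR) = \fh \oplus \fh^\perp$ with $B$ nondegenerate on $\fh^\perp$.

The adjoint action maps $\fh$ to $\mathfrak{so}(\fh^\perp,B)$. The kernel is
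normalized by $\fh$ and centralized by $\fh^\perp$, so it is a proper ideal of
$\fsl(m,\BR)$, and is zero. Therefore $m^2 - 1 - d \leq d(d-1)/2$.
\end{proof}

\begin{prop}
\label{prop:subalgebras}
Let $\fh \subset \fg$ be a proper subalgebra of codimension at most $n$. Then
either
\begin{itemize}
\item[(a)] $\fh$ is the stabilizer of a complete flag in $\BR^3$ or of a
$2$-plane in $\BR^4$; or
\item[(b)] $\fh$ contains exactly one of the subalgebras $\fe_\ell$,
$\theta \fe_\ell$, where $\ell$ ranges over $\RP^{n-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Since $n^2 - 1 > n(n+1)/2$, Lemma \ref{lem:trace} shows that $\fh$ preserves a
subspace $W$ of some dimension $0 < p < n$. Any $\fe_\ell$ or $\theta \fe_\ell$
contained in $\fh$ is determined by $W$, so there is at most one.

The stabilizer of $W$ has codimension $p(n-p)$, which must be at most $n$. If
$2 \leq p \leq n-2$, this forces $(n,p) = (4,2)$, and (a) holds by dimension.
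Otherwise, applying $\theta$ if necessary, we may assume that $W$ is a line
$\ell$. Then $\fh$ has codimension at most one in the stabilizer $\fq$ of $\ell$.
The stabilizer in $\fq$ of a nonzero proper subspace of $\BR^n/\ell$ has
codimension at least $n-2$. So if $\fh$ is reducible on $\BR^n/\ell$, then $n=3$
and (a) holds.

Suppose that $\fh$ is irreducible on $\BR^n/\ell$. The traceless parts of the
endomorphisms it induces there form an irreducible subalgebra of $\fsl(n-1,\BR)$
of codimension at most one. By Lemma \ref{lem:trace} this is all of
$\fsl(n-1,\BR)$. Thus $[\fh,\fh] \subset \fe_\ell$ maps onto
$\fsl(n-1,\BR) = \fe_\ell/\fu$, where $\fu = \Hom(\BR^n/\ell,\ell)$. In
particular, $[\fh,\fh]$ is irreducible on $\fu$. Since $\dim \fu \geq 2$, we have
$\fh \cap \fu \neq 0$. Hence $\fu \subset \fh$, and
$\fe_\ell = [\fh,\fh] + \fu \subset \fh$.
\end{proof}

\subsection{Fixed points and the line of a point}

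\begin{prop}
\label{prop:line}
Consider an action as in Theorem \ref{thm:main} for which (1) fails. Its lift to
the universal covering group factors through $G$, and the set $F$ of $G$-fixed
points is finite. After composing the action with $\theta$ if necessary:
\begin{itemize}
\item[(i)] each $x \in M \setminus F$ is fixed by $E_{\ell(x)}$ for a unique line
$\ell(x)$, and $\ell(gx) = g\ell(x)$ for all $g \in G$;
\item[(ii)] the isotropy representation at each point of $F$ is $\rho$ or
$\rho^*$.
\end{itemize}
\end{prop}

\begin{proof}
Lift the action to the universal cover $\widetilde{G}$, a double cover of $G$.
Every stabilizer algebra $\fg_x$ has codimension at most $n$. If some $\fg_x$ is
as in Proposition \ref{prop:subalgebras}(a), the orbit of $x$ covers the
corresponding flag variety. The cover is finite, because the stabilizer of a flag
in $\widetilde{G}$ has finitely many components. This orbit is compact and
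$n$-dimensional, so it equals $M$, and (1) holds.

Thus every $\fg_x$ contains some $\fe_\ell$ or $\theta \fe_\ell$. Because
$\BR^n \setminus \{0\}$ is simply connected, the preimages of $E_\ell$ and
$\theta E_\ell$ in $\widetilde{G}$ are connected. So the kernel of
$\widetilde{G} \to G$ fixes every point, and $G$ acts on $M$.

Choose a $K$-invariant metric, and let $p \in F$. The exponential map at $p$ is
$K$-equivariant and onto. If the isotropy representation were trivial, $K$ would
therefore act trivially on $M$, and so would $G$, as $\fg$ is simple. Now (B)
gives (ii). In particular $K$ fixes no nonzero vector at $p$, so $p$ is isolated
in $F$. Hence $F$ is finite and $M \setminus F$ is connected.

The compact sets $K \cdot \mathrm{Fix}(E)$ and $K \cdot \mathrm{Fix}(\theta E)$
cover $M$. By the uniqueness in Proposition \ref{prop:subalgebras}(b), they are
disjoint outside $F$. So one of them contains $M \setminus F$, and after
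composing with $\theta$ we may assume it is the first. The same uniqueness shows
that $\ell(x)$ is well defined and equivariant.
\end{proof}

\section{Constructions of smooth actions}
\label{sec:constructions}

Define $\nu : Q \to \BR^*$ by $q e_1 = \nu(q) e_1$. Its kernel is $E$, and the
identity component $Q^0$ is the preimage of the positive reals. Let
$C = K \cap E \cong \SO(n-1)$ and $\sigma = \diag(-1,-1,1,\ldots,1)$, so that
$K \cap Q = C \cup \sigma C$. (Our $E$ and $C$ are the groups $E^0$ and $C^0$ of
\cite{fm}.)

Let $X$ be a complete vector field on a $1$-manifold $J$, with flow $\psi^r$, and
let $q \in Q^0$ act on $J$ by $\psi^{\log \nu(q)}$. The group $K$ is transitive
on $G/Q^0 = \BS^{n-1}$, and its stabilizer $C$ acts trivially on $J$. So
$[k,s] \mapsto (ke_1,s)$ identifies the induced space $G \times_{Q^0} J$ with
$\BS^{n-1} \times J$. If $u = ke_1$ and $gk = k'q$ with $k' \in K$ and
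$q \in Q^0$, then $\nu(q) = |gu|$. The action is therefore
\begin{equation}
\label{eq:polar}
g \cdot (u,s) = \left( \frac{gu}{|gu|}, \ \psi^{\log |gu|}(s) \right).
\end{equation}

\subsection{Construction I: no fixed points}

Let $\Sigma$ be a circle with a smooth involution $\tau$, possibly the identity,
or a pair of circles exchanged by a smooth involution $\tau$. Let $X$ be a smooth
$\tau$-invariant vector field on $\Sigma$. The flow of $X$ and the involution
$\tau$ together form an action of $\BR^*$, hence, through $\nu$, an action of $Q$
in which $\sigma$ acts by $\tau$. The model is the closed $G$-manifold
\begin{equation}
\label{eq:quotient}
G \times_Q \Sigma = (\BS^{n-1} \times \Sigma) \big/ \, (u,s) \sim (-u,\tau s).
\end{equation}

\subsection{Construction II: one or two fixed points}

Let $f : \BR \to \BR$ be smooth, odd, and $2\pi$-periodic, with
$f'(0) = f'(\pi) = 1$. Then $X = f \partial_t$ vanishes at $0$ and $\pi$, so it
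is complete on $(0,\pi)$. The polar coordinates
$(u,t) \mapsto (u \sin t, \cos t)$ identify $\BS^{n-1} \times (0,\pi)$ with the
complement of the poles in $\BS^n$. Let $G$ act there by \eqref{eq:polar}, and
let it fix the poles. Call the resulting $G$-space $\BS^n_f$.

\begin{lemma}
\label{lem:poles}
Each pole of $\BS^n_f$ has an invariant open neighborhood equivariantly
diffeomorphic to $\BR^n$ with the representation $\rho$. In particular, the
action is smooth and faithful.
\end{lemma}

\begin{proof}
The substitution $t \mapsto \pi - t$ exchanges the poles and preserves the
hypotheses on $X$, so we treat only $t = 0$. Let $z$ be the first positive zero
of $f$. On $(-z,z)$ the function $1/f(t) - 1/t$ extends smoothly over $0$ and is
odd. Hence
\[
b(t) = \exp \int_0^t \left( \frac{1}{f(r)} - \frac{1}{r} \right) dr
\]
is smooth, even, and positive. The function $h(t) = t\,b(t)$ satisfies
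$fh' = h$, that is, $h \circ \psi^r = e^r h$. So $h$ maps the trajectory $(0,z)$
diffeomorphically onto $(0,\infty)$. By \eqref{eq:polar}, $H(u,t) = h(t)u$ is an
equivariant diffeomorphism from $\BS^{n-1} \times (0,z)$ to
$\BR^n \setminus \{0\}$.

In the normal coordinate $w = tu$ at the pole, $H(w) = b(|w|)\,w$. The function
$b(|w|)$ is smooth, as is well known \cite{whitney}: its partial derivatives are
$w_i\, b_1(|w|)$, where $b_1(t) = b'(t)/t$ is again smooth and even, and
induction applies. Thus $H$ extends smoothly over the pole, with differential the
identity there. It is therefore an equivariant diffeomorphism of $\{t < z\}$ onto
$\BR^n$.
\end{proof}

The proof exhibits $\BS^n_f$ as $G \times_{Q^0} (0,\pi)$ with a linear $\BR^n$
attached at each end, a ray of $\BR^n$ being identified with the outermost
trajectory of $X$. This is the form in which the construction appears in
\cite{uchida,fm}.

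If $f$ has period $\pi$, the antipodal map $(u,t) \mapsto (-u,\pi - t)$ commutes
with $G$. The quotient is a smooth, faithful action on $\RP^n$ with one fixed
point, denoted $\RP^n_f$.

\section{Classification of smooth $G$-actions}

In this section $G$ acts on $M$ as in the conclusion of Proposition
\ref{prop:line}, and $M$ carries a $K$-invariant metric. Together with that
proposition, the two theorems below prove Theorem \ref{thm:main}.

\subsection{Fixed circles and polar coordinates}

Let $\Sigma$ be the fixed set of $E$. It is nonempty by Proposition
\ref{prop:line}(i), and $Q$ acts on it through $Q/E \cong \BR^*$. Write $\tau$
for the restriction of $\sigma$ to $\Sigma$.

\begin{prop}
\label{prop:polar}
The set $\Sigma$ is a finite disjoint union of simple closed geodesics. The
equivariant map
\[
P : G \times_{Q^0} \Sigma = \BS^{n-1} \times \Sigma \longrightarrow M,
\qquad P(ke_1,s) = ks,
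\]
restricts to a smooth double covering
$\BS^{n-1} \times (\Sigma \setminus F) \to M \setminus F$, with deck
transformation $(u,s) \mapsto (-u,\tau s)$.
\end{prop}

\begin{proof}
A point $x \notin F$ lies in $\Sigma$ exactly when $\ell(x) = \BR e_1$. If $C$
fixes $x$, it preserves $\ell(x)$, and $\BR e_1$ is the only $C$-invariant line.
So $\Sigma$ is also the fixed set of the compact group $C$, and (C) applies.

At a point of $F$, the $K$-module $T M$ is the standard one by Proposition
\ref{prop:line}(ii), so the $C$-fixed vectors form a line. At
$s \in \Sigma \setminus F$, the stabilizer in $K$ preserves $\ell(s)$, and so
lies between $C$ and $C \cup \sigma C$. Thus $P(\cdot,s)$ immerses $\BS^{n-1}$
onto the hypersurface $Ks$. The group $C$ fixes no nonzero vector in
$T_s(Ks) \cong e_1^\perp$. Being connected, it fixes the normal line to $Ks$
pointwise. Hence $T_s\Sigma$ is this normal line.

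This proves the first assertion. It also shows that $P$ is a local diffeomorphism
at $(e_1,s)$ and hence, by $K$-equivariance, on all of
$\BS^{n-1} \times (\Sigma \setminus F)$. Finally, for $x \notin F$ we have
$k^{-1}x \in \Sigma$ exactly when $ke_1 \in \ell(x)$. So $x$ has exactly two
preimages, one for each unit vector in $\ell(x)$, and they are related by
$P(u,s) = P(-u,\tau s)$.
\end{proof}

Let $X$ be the vector field on $\Sigma$ generating the action of $Q^0/E$, so that
$q \in Q^0$ acts by $\psi^{\log \nu(q)}$. It is $\tau$-invariant because $\BR^*$
is abelian.

\subsection{Actions without fixed points}

\begin{thm}
\label{thm:no_fixed}
If $F$ is empty, then $M$ is equivariantly diffeomorphic to $G \times_Q \Sigma$
as in Construction I. It is one of the following circle bundles, and $G$
preserves the fibration:
\begin{enumerate}
\item $\BS^{n-1} \times \BS^1$;
\item $\RP^{n-1} \times \BS^1$;
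\item a flat circle bundle over $\RP^{n-1}$ with monodromy $\BZ_2$, generated by
a half-turn;
\item the blow-up of $\RP^n$ at a point. The exceptional divisor and a second
copy of $\RP^{n-1}$ are orbits, and their complement fibers equivariantly over
$\BS^{n-1}$.
\end{enumerate}
The action factors through $\PSL(n,\BR)$ in case (2) and is faithful in the other
cases. If it is transitive, then $M$ is a Hopf manifold
$(\BR^n \setminus \{0\})/\Lambda$, with $\Lambda$ a lattice in $\BR^*$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:polar} and \eqref{eq:quotient}, $P$ induces an
equivariant diffeomorphism $G \times_Q \Sigma \to M$. Since $M$ is connected, so
is $\Sigma/\tau$. Hence either $\Sigma$ is a pair of circles exchanged by $\tau$,
or it is one circle, on which the isometry $\tau$ is the identity, a half-turn,
or a reflection. By \eqref{eq:quotient}, the first three possibilities give (1),
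(2), and (3).

In the fourth, write $\Sigma = \BR/\pi\BZ$ with $\tau(t) = -t$. The map
\[
(u,t) \longmapsto \big( [u], \, [u \sin t : \cos t] \big) \in \RP^{n-1} \times \RP^n
\]
identifies \eqref{eq:quotient} with the blow-up of $\RP^n$ at $[0:1]$. The
$\tau$-invariant field $X$ vanishes at $t = 0$ and $t = \pi/2$. This gives the
two orbits in (4), and their complement is $\BS^{n-1} \times (0,\pi/2)$ with the
action \eqref{eq:polar}.

The kernel of the action is central in $G$. For even $n$, the element
$-\mathrm{Id}$ sends $(u,s)$ to $(-u,s) \sim (u,\tau s)$, so it acts trivially
exactly in case (2). Finally, the stabilizer of a point of $\Sigma$ lies between
$E$ and $Q$, so it is $\nu^{-1}(\Lambda)$ for a closed subgroup $\Lambda < \BR^*$.
If the action is transitive, then $M = (\BR^n \setminus \{0\})/\Lambda$. In that
case $\Lambda$ is discrete by dimension, and cocompact because $M$ is compact.
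\end{proof}

\subsection{Actions with fixed points}

\begin{thm}
\label{thm:with_fixed}
If $F$ is nonempty, then it has one or two points, and the action is faithful and
is as in Construction II. More precisely, $M$ is equivariantly diffeomorphic to
\begin{enumerate}
\item some $\BS^n_f$, if there are two fixed points;
\item some $\RP^n_f$, a two-fold quotient of an action in (1), if there is one.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p \in F$, and let $\gamma : \BR \to \Sigma$ be a unit-speed geodesic with
$\gamma(0) = p$. The group $E$ fixes $\gamma'(0)$, whereas it fixes no nonzero
vector in $\rho^*$. So we may identify $T_pM$ equivariantly with $(\BR^n,\rho)$,
in such a way that $\gamma'(0) = e_1$. The group $Q$ acts on this vector by
$\nu$, and $K$ acts on $M$ by isometries. Therefore
\begin{equation}
\label{eq:fixed}
D_pX = 1, \qquad \tau\gamma(t) = \gamma(-t), \qquad P(u,\gamma(t)) = \exp_p(tu).
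\end{equation}

As $\gamma$ is periodic and $F$ is finite, there is a first positive time at
which $\gamma$ meets $F$. Rescale the metric so that this time is $\pi$. Then
\eqref{eq:fixed} also holds at $p' = \gamma(\pi)$, for the geodesic
$t \mapsto \gamma(\pi - t)$. In particular
$\gamma(-t) = \tau\gamma(t) = \gamma(2\pi - t)$. It follows that
$\gamma^*X = f\partial_t$, where $f$ is odd and $2\pi$-periodic and
$f'(0) = f'(\pi) = 1$. Define
\[
\Phi : \BS^n_f \longrightarrow M, \qquad
\Phi(u \sin t, \cos t) = P(u,\gamma(t)) \quad (0 \leq t \leq \pi).
\]
This map is equivariant, because $P$ is. Away from the poles it is a local
diffeomorphism, by Proposition \ref{prop:polar}. In normal coordinates at the
poles it is $\exp_p$ or $\exp_{p'}$, by \eqref{eq:fixed}. So $\Phi$ is a local
diffeomorphism of closed, connected manifolds, hence a covering. The preimage of
$F$ consists of the two poles, and thus $F = \{p,p'\}$.

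If $p \neq p'$, then $\Phi$ has degree one, which gives (1). If $p = p'$, it has
degree two. In this case the simple closed geodesic $\gamma$ has period $\pi$,
and so does $f$. Moreover
\[
P(-u,\gamma(\pi - t)) = P(u,\tau\gamma(\pi - t)) = P(u,\gamma(t - \pi)) = P(u,\gamma(t)),
\]
so $\Phi$ is invariant under the antipodal map. It descends to an equivariant
covering $\RP^n_f \to M$ of degree one, which gives (2). In both cases the action
is faithful, because $\rho$ is.
\end{proof}

\end{document}
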